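# The centres of finite strongly verbally closed groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko, Miroshnichenko, and Olshanskii proved that the centre of a finite strongly verbally closed group is a direct factor, and obtained a similar decomposition for centralisers of abelian normal subgroups. We give a short proof of both facts that uses nothing beyond elementary group theory and the pigeonhole principle.

## 1. Introduction

Let $H$ be a subgroup of a group $G$. One says that $H$ is *verbally closed* in $G$ [MR14] if, for every word $w$ of a free group and every $h\in H$, the solvability of the equation
$$
w(x,y,\dots)=h
$$
in $G$ implies its solvability in $H$. If this implication holds for all finite systems of equations with coefficients from $H$, then $H$ is *algebraically closed* in $G$. Following Mazhuga [Mazh18], we call $H$ *strongly verbally closed* if the first property implies the second for every overgroup $G$. Examples include

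- abelian groups [Mazh18],
- free groups [KM18] and nontrivial free products [Mazh19],
- finite simple groups [KMO23] and finite symmetric groups [KK24].

On the other hand, Klyachko, Miroshnichenko, and Olshanskii [KMO23] found a general obstruction:

> *if a finite group $H$ is strongly verbally closed, then $H=Z(H)\times D$ for some subgroup $D$.*

Their *centre theorem* says more:

> *for every normal subgroup $N$ of such a group $H$, the centraliser $L=C(Z(N))$ has the form $Z(L)\times D$, where $D$ is normal in $H$.*

Finiteness is essential in both assertions, because there are infinite nonabelian nilpotent strongly verbally closed groups (by the embedding theorem of [KMO23]).

The proof in [KMO23] treats one prime at a time. It rests on an "approximation lemma", which is deduced from Chevalley's theorem on zeros of polynomials [Che35], polynomial interpolation, and two facts about semisimple modules. Denissov [D24] uses the same lemma and the same scheme to study finite normal subgroups of infinite groups. Denissov and Klyachko [DK24] study the purity of the centre by means of a related "function lemma", whose proof requires Schanuel's extension [Sch74] of Chevalley's theorem.

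In Section 2, we prove the centre theorem in full without any of these tools. All primes are treated at once, and the projection onto the centre is given by an explicit formula.

The framework is that of [KMO23]. One takes a fibered power of $H$, factors out a subgroup $R$ whose elements all have a trivial coordinate, and notes that a retraction sends all but boundedly many coordinate subgroups into the centre. What is new is the choice of coordinates and of $R$: the coordinates are indexed by the small subsets of a large set, and $R$ consists of products over the complements of these subsets. With this choice, the approximation lemma gives way to the folklore pigeonhole bound for the Davenport constant. The complements in question form a Hamming ball around the all-ones vector. Such balls play a similar role in recurrence theory, in the example of Kříž [Kr87] (see [Gr21] for an exposition).

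We conclude the introduction with a standard observation. Recall that $H$ is a *retract* of $G$ if some homomorphism $G\to H$ (a *retraction*) is the identity on $H$.

> *An algebraically closed subgroup $H$ of a finite group $G$ is a retract of $G$.*

Indeed, the finite system
$$
\{x_fx_g=x_{fg},\ \ x_h=h\mid f,g\in G,\ h\in H\}
$$
has the solution $x_g=g$ in $G$, and any solution in $H$ defines a retraction $g\mapsto x_g$.

As usual, $Z(\cdot)$ denotes the centre, $C(\cdot)$ denotes the centraliser in $H$, and $g^h=h^{-1}gh$. An empty product equals $1$.

## 2. The centre theorem

**Subproduct lemma.** *For any finite family $(z_i)_{i\in I}$ of elements of an abelian group of order at most $n$, there is a set $S\subseteq I$ such that*
$$
|S|<n\qquad\text{and}\qquad\prod_{i\in I\setminus S}z_i=1.
$$

**Proof.** The equality holds for $S=I$. Take a smallest set $S$ for which it holds. If $S$ contains $n$ distinct indices $i_1,\dots,i_n$, then two of the $n+1$ products
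$$
1,\quad z_{i_1},\quad z_{i_1}z_{i_2},\quad\dots,\quad z_{i_1}\cdots z_{i_n}
$$
coincide. Hence $z_{i_{a+1}}\cdots z_{i_b}=1$ for some $a<b$. Removing $i_{a+1},\dots,i_b$ from $S$ preserves the equality, which contradicts the minimality of $S$. $\square$

**Centre theorem** [KMO23]**.** *Let $H$ be a finite group that is a retract of every finite group in which it is verbally closed (for instance, a finite strongly verbally closed group). Then the centraliser $L=C(K)$ of any normal subgroup $K$ of $H$ decomposes as*
$$
L=Z(L)\times D,\qquad\text{where } D \text{ is normal in } H.
$$

The two assertions quoted in the introduction are the cases $K=\{1\}$ and $K=Z(N)$.

**Proof.** Put $Z=Z(L)$. Both $L$ and $Z$ are normal in $H$. Let
$$
n=|H|,\qquad I=\{1,\dots,n^2\},\qquad X=\{S\subseteq I : |S|<n\}.
$$
We work in the group $H^X$ of all functions $X\to H$ with pointwise multiplication, and identify $H$ with the subgroup of constant functions. Consider the subgroups
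$$
Q=H\cdot L^X\qquad\text{and}\qquad R=\{r_z\mid z\in Z^I\},
\qquad\text{where}\quad r_z(S)=\prod_{i\in I\setminus S}z_i.
$$
Here $R$ is a subgroup because $Z$ is abelian. It is normal in $Q$, since $L^X$ centralises $R\subseteq Z^X$, while conjugation by $h\in H$ takes $r_z$ to $r_{z'}$ with $z'_i=z_i^h\in Z$.

*The group $H$ is verbally closed in $Q/R$.* By the lemma, every function $r\in R$ takes the value $1$ at some point of $X$. Therefore $H\cap R=\{1\}$, so $H$ embeds into the finite group $Q/R$. If an equation $w(x,y,\dots)=h$ is solvable in $Q/R$, then
$$
w(f,g,\dots)=hr\qquad\text{for some } f,g,\ldots\in Q \text{ and } r\in R.
$$
Evaluating at a point $S$ with $r(S)=1$, we get the solution $f(S),g(S),\dots$ in $H$.

By the hypothesis, $H$ is a retract of $Q/R$. In other words, there is a homomorphism
$$
\rho\colon Q\to H\qquad\text{such that}\quad\rho(h)=h\ \text{ for all } h\in H\quad\text{and}\quad\rho(R)=\{1\}.
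$$

*Almost all coordinates are mapped into $Z$.* The group $L^X$ commutes with the constants from $K$, so $\rho(L^X)\subseteq C(K)=L$. It also contains the constants from $L$, so $\rho(L^X)=L$. For $S\in X$, let $L_S$ be the image under $\rho$ of the $S$th direct factor of $L^X$. The subgroups $L_S$ commute pairwise and generate $L$.

If $S\ne T$, then an element of $L_S\cap L_T$ commutes with every $L_U$ (because $U$ differs from $S$ or from $T$), and hence lies in $Z$. Thus each element of $L\setminus Z$ belongs to at most one $L_S$. It follows that there are fewer than $n$ sets $S\in X$ with $L_S\not\subseteq Z$. Each of these sets has fewer than $n$ elements, so they do not cover $I$. Fix an index $j\in I$ that lies in none of them. Then
$$
L_S\subseteq Z\qquad\text{whenever } j\in S.\tag{$*$}
$$

*The projection of $L$ onto $Z$.* For $g\in L$, put
$$
\varphi(g)=\rho(\tilde g),\qquad\text{where}\quad
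\tilde g(S)=\begin{cases}g,&\text{if } j\in S,\\ 1,&\text{if } j\notin S.\end{cases}
$$
This defines a homomorphism $\varphi$ on $L$ with the following properties.

- Its image lies in $Z$, by $(*)$.
- It is the identity on $Z$. Indeed, given $c\in Z$, take $z_j=c$ and $z_i=1$ for $i\ne j$. Then $r_z(S)$ equals $1$ if $j\in S$ and equals $c$ if $j\notin S$. So the constant function $c$ is $\tilde c\,r_z$, and $c=\rho(c)=\rho(\tilde c)=\varphi(c)$.
- It commutes with conjugation by any $h\in H$, since $\varphi(g^h)=\rho(\tilde g^{\,h})=\rho(\tilde g)^{\rho(h)}=\varphi(g)^h$.

The first two properties give $L=Z\times\ker\varphi$, and the third shows that $D=\ker\varphi$ is normal in $H$. $\square$

**Remark.** The same construction removes Schanuel's theorem from [DK24]. The function lemma of that paper is the prime-power case of the following assertion:

> *for any positive integers $q$ and $k$, there are a finite set $X$ and an additive group of functions $X\to\mathbb Z_q$ such that each of these functions has a zero, but, for any $k$ points of $X$, one of the functions equals $1$ at all of them.*

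To prove it, let $|I|=kq$ and $X=\{S\subseteq I : |S|<q\}$, and take the functions $S\mapsto\sum_{i\in I\setminus S}z_i$ with $z_i\in\mathbb Z_q$. They have zeros by the subproduct lemma. Any $k$ sets from $X$ miss a common index $j$, and the function with $z_j=1$ and all other $z_i=0$ equals $1$ at each of these sets.
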